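\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{qn}[theorem]{Question}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Ft}{\mathbb F_3}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathcal C}
\newcommand{\HH}{\mathcal H}
\newcommand{\Vor}{\operatorname{Vor}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tp}{\operatorname{top}}

\begin{document}

\title[Types of Ideal Voronoi Cells]{Ideal Poisson-Voronoi Cells, Patterson-Sullivan measures and Lamplighters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the types of cells, up to indistinguishability, in ideal Poisson-Voronoi tessellations of Cayley graphs. D'Achille and Khezeli found Cayley graphs with two types, and asked whether there can be a larger finite number of types, or infinitely many. We show that all of the following occur: (1) any prescribed finite number of types, (2) countably infinitely many types, and (3) a continuum of types. In (1) and (2) the type of a cell is invariant under all automorphisms of the unlabelled graph. The link between cells and word metrics is provided by Patterson-Sullivan measures on the horofunction boundary. For a Cayley graph multiplied by a tree of the same growth, we identify the types of cells with the ergodic components of such a measure. We then construct extensions of lamplighter groups whose typical horofunctions retain information about the far end of a long geodesic.
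\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a finitely generated group and $Y$ one of its Cayley graphs. Place a Poisson process of nuclei of intensity $\lambda$ on the vertices of $Y$, and assign each vertex to its nearest nuclei. As $\lambda\to0$ the nuclei leave every ball. When $G$ grows exponentially, the Voronoi diagram can nevertheless have a non-trivial limit, called an \emph{ideal Poisson-Voronoi tessellation} (IPVT). We ask how many essentially different cells such a limit can have. Our answer ties together three subjects:
\begin{enumerate}
\item the invariant properties that tell the cells of an IPVT apart ({\bf Probability Theory}),
\item the ergodic decomposition of Patterson-Sullivan measures on horofunction boundaries ({\bf Ergodic Theory}),
\item the influence of the far end of a long geodesic on distances measured near its starting point ({\bf Geometric Group Theory}).
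\end{enumerate}

Low intensity limits were first studied for trees \cite{bhu} and for the hyperbolic plane \cite{bcp}. The IPVT was developed in \cite{dcelu}, and in \cite{fmw}, where it is used to prove fixed price one in higher rank. The nuclei are placed independently and homogeneously, so one may expect the cells to be \emph{indistinguishable} in the sense of Lyons and Schramm \cite{ls}. Mellick \cite{mel} proved that this is so for regular trees and hyperbolic spaces. D'Achille and Khezeli \cite{dk} then found the first Cayley graphs for which it fails. These are the Diestel-Leader graphs of lamplighter groups, where two types of cells can be told apart using the directions of the edges. They posed the following problem.

\begin{qn}\cite[Question 7.6]{dk}\label{mainq}
Can an IPVT of a group have infinitely many types of cells? Can it have a finite number of types greater than two?
\end{qn}

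Both answers are yes, and in fact there is no restriction on the number of types. Let $F=\Z/2*\Z/2*\Z/2$. We prove the following (see Definition \ref{def-types} and Theorem \ref{main}):
\begin{enumerate}
\item For every $k\in\{1,2,3,\dots\}\cup\{\infty\}$ there are a solvable group $W_k$ and a Cayley graph of $W_k\times F$ on which every IPVT has exactly $k$ types of cells. The type is a function of the cell alone, and is invariant under all automorphisms of the unlabelled graph.
\item There are a solvable group $W_*$ and a Cayley graph of $W_*\times F$ on which every IPVT has a continuum of types.
\end{enumerate}

The proof has two independent parts. The first passes from cells to ergodic theory (Theorem \ref{transfer}). That cells with the same ergodic data cannot be distinguished follows from mixing, as in Mellick's argument \cite{mel}. For the converse we show that the horofunction of a nucleus can be read off from its cell. The second part produces word metrics with a prescribed ergodic decomposition. A group element acts on a long geodesic by changing its beginning. So any feature of the far end that survives in the limiting horofunction is an invariant of the action, and we arrange for such features to survive.

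\subsection{Horofunctions and types of cells}
\subsubsection{Horofunction boundary:}
Let $X$ be a connected locally finite graph with base-point $o$, and write $|x|=d(o,x)$. For a vertex $x$ put $\theta_x=d(\cdot,x)-|x|$. The closure of $\{\theta_x\}$ under pointwise convergence is compact. The limits obtained as $x\to\infty$ form the {\bf horofunction boundary} $\partial X$. An automorphism $g$ acts on it by $g\theta=\theta\circ g^{-1}-\theta(g^{-1}o)$.

\subsubsection{Ideal Voronoi tessellations:}
Let $\Pi$ be a family of integer-valued $1$-Lipschitz functions on a Cayley graph $Y$, with finitely many members in each set $\{f(o)\le m\}$. We call its members {\bf nuclei}. Put
$$M(y)=\min_{f\in\Pi}f(y),\qquad C_f=\{y\in Y \mid f(y)=M(y)\}.$$
The non-empty sets $C_f$ are the {\bf cells}, and $\Vor(\Pi)$ is the unordered family of cells. As in \cite{dk}, cells may overlap. The Poisson-Voronoi diagram of intensity $\lambda$ is obtained from the functions $d(\cdot,y)$, where $y$ runs over a Poisson process of intensity $\lambda$ on the vertices. An {\bf IPVT} is a limit in law of these diagrams along a sequence $\lambda_n\to0$. Convergence is that of point processes of non-empty subsets of $Y$: for every finite $Q\subset Y$, the numbers of cells with given non-empty traces on $Q$ converge jointly in law.

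\begin{defn}\label{def-types}
Fix an IPVT of a Cayley graph of $G$. A {\bf cell property} is a $G$-invariant Borel set of pairs $(C,\CC)$, where $C$ is a cell of the diagram $\CC$. It is {\bf null} if almost surely no cell has it. Let $\mathfrak P$ be the $\sigma$-algebra of cell properties modulo null ones. Its atoms are the {\bf types} of cells.

The IPVT has {\bf exactly $k$ types}, $1\le k\le\infty$, if $\mathfrak P$ is purely atomic with $k$ atoms. It has a {\bf continuum of types} if $\mathfrak P$ is not purely atomic.
\end{defn}

Thus two cells of the same type cannot be separated by any invariant test, even one that inspects the whole tessellation.

\begin{setup}\label{setup}
We use the following notation.
\begin{enumerate}
\item $X$ is the Cayley graph of a group $W$ with respect to a finite symmetric generating set $S$. We assume that its balls satisfy $|B_n|\asymp2^n$, where $\asymp$ denotes equality up to multiplicative constants.
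\item $T$ is the $3$-regular tree, viewed as the Cayley graph of $F$ with respect to the involutions $b_1,b_2,b_3$.
\item $G=W\times F$, and $Y=X\,\square\,T$ is the Cartesian product graph. It is a Cayley graph of $G$, with metric $d_X+d_T$ and base-point $o=(e,e)$.
\end{enumerate}
\end{setup}

\subsubsection{A brief example}
Picture a lamplighter on $\Z$ with a lamp on each edge, who may switch a lamp while crossing its edge. A typical long geodesic runs to the right (or to the left), overshoots its final position by a few edges, and comes back. The overshoot adds the same constant to the distances from all points near the origin. The horofunction therefore forgets it.

Now give the lamplighter a counter, which goes up by one when a lamp is switched on a rightward step and down by one when a lamp is switched on a leftward step. A lamp in the overshoot can be switched on the way out or on the way back. If $j$ of these lamps are to be lit, there are $j+1$ final readings of the counter that cost the same. This number is visible from the origin, and moving the origin does not remove it. It will be the type of the cell.

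\subsubsection{Outline of the paper}
Section \ref{sec:ps} describes the IPVTs of $Y$ in terms of Patterson-Sullivan measures of $X$. Section \ref{sec:mix} identifies cell properties with invariant subsets of $\partial X$. Section \ref{sec:counter} works out the example above. Section \ref{sec:hall} gives a group whose horofunctions retain infinitely many lamps from the far end. The main theorem is assembled in Section \ref{sec:main}.

\section{Patterson-Sullivan measures and low intensity limits}\label{sec:ps}
Assume Setup \ref{setup}, and let $\Sigma_n$ be the sphere of radius $n$ in $X$. Sphere sizes are submultiplicative and have exponential growth rate $2$, so $2^n\le|\Sigma_n|\le C2^n$. Put
\begin{equation}\label{eq-nuR}
Z_R=\sum_{|x|\le R}2^{-|x|}\asymp R,\qquad \nu_R=\frac1{Z_R}\sum_{|x|\le R}2^{-|x|}\delta_{\theta_x}.
\end{equation}

\begin{defn}
A {\bf Patterson-Sullivan measure} of $X$ is a weak limit of $\nu_R$ along a sequence $R\to\infty$.
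\end{defn}

This is a version of Patterson's construction \cite{pat}. Each such limit is a probability measure on $\partial X$. If the uniform measures on the spheres $\Sigma_n$ converge, their limit is the only Patterson-Sullivan measure.

A point $\xi\in\partial T$ is an infinite reduced word $\xi_1\xi_2\cdots$ in $b_1,b_2,b_3$. We also write $\xi$ for its horofunction, and $\nu_T$ for the uniform measure on $\partial T$. Let
$$\HH=\{\xi+m\mid \xi\in\partial T,\ m\in\Z\},\qquad \mu_T=\sum_{m\in\Z}2^m\,\nu_T\otimes\delta_m.$$
We identify $(\theta,h)\in\partial X\times\HH$ with the function $(w,t)\mapsto\theta(w)+h(t)$ on $Y$. The group $G$ acts on functions by $gf=f\circ g^{-1}$.

The next statement is of the same kind as the convergence results of \cite{fmw,dk}. We prove it because we do not assume that the measures on spheres converge.

\begin{prop}\label{limit}
Every sequence $\lambda_n\to0$ has a subsequence along which the Poisson-Voronoi diagrams of $Y$ converge to $\Vor(\Pi)$, where $\Pi$ is a Poisson process on $\partial X\times\HH$ with intensity
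$$\mu=\beta\,\nu\otimes\mu_T.$$
Here $\beta>0$, $\nu$ is a Patterson-Sullivan measure of $X$, and $\mu$ is $G$-invariant. In particular IPVTs of $Y$ exist, and all have this form.
\end{prop}

\begin{proof}
For large $n$ choose $R=R_n$ with $\frac32\lambda_n2^RZ_R\in[1,3]$. Pass to a subsequence along which this quantity tends to some $\beta$ and $\nu_R$ tends to some $\nu$. Subtracting $R$ from all distance functions does not affect the cells. The nuclei then form a Poisson process with the $G$-invariant intensity
$$\mu_n=\lambda_n\sum_{y\in Y}\delta_{d(\cdot,y)-R}.$$

The part of $\mu_n$ on $\{f(o)=m\}$ comes from the points $y=(x,t)$ with $|x|+|t|=R+m$. The sphere of radius $l\ge1$ in $T$ has $\frac32 2^l$ points, and its uniform measure tends to $\nu_T$. The points with $|x|>R-\sqrt R$ have total mass $O(\lambda_n2^R\sqrt R)=o(1)$. Hence this part of $\mu_n$ converges weakly to $\beta2^m\nu\otimes\nu_T\otimes\delta_m$. So $\mu_n\to\mu$ vaguely, and $\mu$ is $G$-invariant. The same count gives $\mu_n\{f(o)\le m\}\le C2^m$ for all $m\le0$, uniformly in $n$. It follows that the random variables $M(o)$ are tight.

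Let $Q$ be a ball of radius $r$ about $o$. The traces of the cells on $Q$ are determined by the restrictions to $Q$ of the nuclei with $f(o)\le M(o)+2r$. These restrictions are integer-valued. So the preceding paragraph shows that the traces converge in law.
\end{proof}

From now on we fix $\nu,\mu$ and $\Pi$ as in Proposition \ref{limit}. The invariance of $\mu$ shows that $\nu$ is quasi-invariant under $W$, with $\frac{dw_*\nu}{d\nu}(\theta)=2^{-\theta(w)}$. In particular
\begin{equation}\label{eq-conf}
\int_{\partial X}2^{-\theta(s)}\,d\nu(\theta)=1\qquad(s\in S).
\end{equation}
Thus each vertex is assigned to the nuclei that maximize a weighted Radon-Nikodym cocycle there.

We shall use the Mecke formula \cite[Chapter 4]{lp} in the following form. A measurable statement holds almost surely for every $f\in\Pi$ if and only if, for $\mu$-almost every $f$, it holds almost surely for the point $f$ of $\Pi+\delta_f$.

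\section{Mixing and types of cells}\label{sec:mix}
\subsection{Mixing in the tree direction}
\begin{lemma}\label{mixing}
The action of $F$ on the Poisson process $\Pi$ is mixing. Consequently, if $\mathcal E$ is an event of positive probability and $H\subset F$ is infinite, then $\PP(\bigcup_{t\in H}t\mathcal E)=1$.
\end{lemma}

\begin{proof}
The sets $\mathcal L_m=\{f(o)\le m\}$ have finite $\mu$-measure and exhaust the space. By dominated convergence,
$$\mu(\mathcal L_m\cap t\mathcal L_m)=\beta\sum_{l\le m}2^l\,\nu_T\{\xi(t)\le m-l\}\longrightarrow0\qquad(t\to\infty).$$
A Poisson process is independent on disjoint sets. So two events depending only on $\Pi|_{\mathcal L_m}$ become independent when one is translated far away. Such events are dense, which proves mixing.

If $\mathcal D$ is the complement of the union, then $\PP(\mathcal D\cap t\mathcal E)=0$ for all $t\in H$. Letting $t\to\infty$ gives $\PP(\mathcal D)\PP(\mathcal E)=0$.
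\end{proof}

The next lemma is a case of a theorem of Schmidt and Walters \cite{sw}. We recall the argument.

\begin{lemma}\label{ergodic}
The diagonal action of $F$ on pairs $(h,\Pi)$, with $h\in\HH$, is ergodic for $\mu_T\otimes\PP$.
\end{lemma}

\begin{proof}
We first check that $F$ is ergodic on $\HH$. If $\xi$ and $\xi'$ agree from the $n$-th letter on, then $\xi'_1\cdots\xi'_n(\xi_1\cdots\xi_n)^{-1}$ sends $\xi+m$ to $\xi'+m$. Under $\nu_T$ the letters form an irreducible aperiodic Markov chain, whose tail is trivial. So an invariant set is a union of levels $m$, up to a null set. Since $b_1$ moves a set of positive measure from level $m$ to level $m-1$, the set is null or conull.

Next, if $\mu_T(U)>0$, then $\mu_T(U\cap gU)>0$ for infinitely many $g\in F$. Indeed $U$ can be split into arbitrarily many sets of positive measure, and almost every orbit meets all of them.

Now let $\phi$ be a bounded invariant function, and put $\phi_h=\phi(h,\cdot)\in L^2(\PP)$. Then $\phi_{gh}=g\phi_h$. Let $\psi$ lie in the essential range of $h\mapsto\phi_h$. Applying the previous paragraph to $U=\{h\mid\|\phi_h-\psi\|<\epsilon\}$ gives infinitely many $g$ with $\|g\psi-\psi\|<2\epsilon$. By Lemma \ref{mixing}, $\|g\psi-\psi\|^2\to2\operatorname{Var}\psi$ as $g\to\infty$. As $\epsilon$ is arbitrary, $\psi$ is constant. So $\phi$ depends only on $h$, and is therefore constant.
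\end{proof}

\subsection{Recovering a nucleus from its cell}
For $C\subset Y$ and $w\in X$, define the {\bf slice} $C^w=\{t\in T\mid(w,t)\in C\}$.

\begin{prop}\label{recover}
Almost surely, every nucleus $f=(\theta,h)\in\Pi$ has a non-empty cell $C=C_f$, and for all adjacent $w,w'\in X$,
\begin{equation}\label{eq-slices}
\theta(w')=\theta(w)-1\quad\Longleftrightarrow\quad C^w\subsetneq C^{w'}.
\end{equation}
\end{prop}

\begin{proof}
By the Mecke formula we may fix a $\mu$-typical $f=(\theta,\xi+m)$ and add it to $\Pi$. Write $M$ for the minimum of the other nuclei, so that $C=\{f\le M\}$. The horosphere $H=\{t\mid\xi(t)=0\}$ is infinite, and $f(w,t)=f(w,e)$ for $t\in H$. The event $\{M(o)\ge m\}$ has positive probability, so $C\ne\emptyset$ almost surely by Lemma \ref{mixing}.

Write $w'=ws$ with $s\in S$. Suppose first that $\nu$-almost every horofunction vanishes at $s$. By invariance of $\mu$, almost surely every nucleus takes the same value at $(w,t)$ and $(w',t)$, for all $t$. Then $C^w=C^{w'}$ and both sides of \eqref{eq-slices} fail.

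Otherwise, by \eqref{eq-conf}, the value at $s$ is $-1$ with positive $\nu$-probability. The same then holds for $s^{-1}$. We make two observations.

(a) If $\theta(w')=\theta(w)-1$, then $C^w\subset C^{w'}$. Indeed, for $t\in C^w$,
$$f(w',t)=f(w,t)-1\le M(w,t)-1\le M(w',t).$$

(b) If $\theta(w')\ge\theta(w)$, then almost surely $C^w\not\subset C^{w'}$. To see this, put $\ell=f(w,e)$ and
$$\mathcal E=\{M(w,e)=\ell,\ M(w',e)=\ell-1\}.$$
This event occurs if exactly one point $f'$ of $\Pi$ has $f'(w,e)\le\ell$, and that point takes the values $\ell$ and $\ell-1$ at $(w,e)$ and $(w',e)$. By invariance of $\mu$ this has positive probability. By Lemma \ref{mixing}, $t\mathcal E$ occurs for some $t\in H$. For this $t$ we have $f(w,t)=M(w,t)$ and $f(w',t)\ge\ell>M(w',t)$. So $t\in C^w\setminus C^{w'}$.

If $\theta(w')=\theta(w)-1$, then (a) gives the inclusion, and (b) for the reversed edge makes it strict. If not, (b) rules the inclusion out.
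\end{proof}

The increment of a horofunction along an edge is $-1$, $0$ or $1$. So for any $C\subset Y$ at most one $\theta\in\partial X$ satisfies \eqref{eq-slices} on all edges. We denote it by $\Theta(C)$ when it exists. The map $\Theta$ is Borel, is equivariant under $\Aut(X)$, and is invariant under $\Aut(T)$.

\begin{theorem}\label{transfer}
In Setup \ref{setup}, consider an IPVT of $Y$, and let $\nu$ be as in Proposition \ref{limit}. The map
$$B\longmapsto\{(C,\CC)\mid\Theta(C)\in B\}$$
is an isomorphism from the $\sigma$-algebra of $W$-invariant Borel subsets of $\partial X$, modulo $\nu$-null sets, onto $\mathfrak P$. Every non-null cell property is almost surely possessed by infinitely many cells.
\end{theorem}

\begin{proof}
By Proposition \ref{recover}, the cells with $\Theta(C)\in B$ are those of the nuclei in $B\times\HH$. There are none if $\nu(B)=0$. There are infinitely many if $\nu(B)>0$, because $\mu_T$ is infinite. So the map is well defined and injective.

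Let $\mathcal A$ be a cell property. Let $\phi(f,\Pi)$ be $1$ if the cell of $f$ in $\Vor(\Pi+\delta_f)$ has the property $\mathcal A$, and $0$ otherwise. This function is $G$-invariant. The factor $F$ does not move the coordinate $\theta$ of $f=(\theta,h)$. By Lemma \ref{ergodic} and Fubini's theorem, $\phi=1_B(\theta)$ almost everywhere for some Borel set $B$. This set is $W$-invariant up to a null set, and we may take it invariant since $W$ is countable. By the Mecke formula, almost surely the cells with property $\mathcal A$ are exactly those with $\Theta(C)\in B$.
\end{proof}

\section{Lamplighters with a counter}\label{sec:counter}
\subsection{The graphs and their metrics}
Fix $1\le k\le\infty$, and read $\Z/2k$ as $\Z$ when $k=\infty$. We name the edges of the line $\Z$ by their midpoints. The vertices of $X_k$ are the triples $(p,\omega,z)$, where $p\in\Z$, $\omega$ is a finite subset of $\Z+\frac12$, and $z\in\Z/2k$ satisfies $z\equiv|\omega|\pmod2$. The edges join $(p,\omega,z)$ to
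$$(p+1,\omega,z),\qquad(p+1,\omega\triangle\{p+\tfrac12\},z+1),\qquad(p,\omega,z+2).$$
Edges of the third kind are called {\bf counter moves}, and are omitted when $k=1$. The base-point is $(0,\emptyset,0)$. Forgetting $z$ gives the Diestel-Leader graph $DL(2,2)$ \cite{woess}.

The maps $(p,\omega,z)\mapsto(p,\omega\triangle\omega',z+z')$ with $z'\equiv|\omega'|\pmod 2$ form an abelian group $K$ of automorphisms of $X_k$. Every isometry of the line $\Z$ also gives an automorphism normalizing $K$. It moves $p$ and $\omega$, and it sends $z$ to $-z$ if it reverses orientation. The reflections in the midpoints of edges generate a dihedral group $D_\infty$ acting simply transitively on $\Z$. So the solvable group
$$W_k=K\rtimes D_\infty$$
acts simply transitively on $X_k$, and $X_k$ is a Cayley graph of $W_k$.

Let $J_n$ be the image in $\Z/2k$ of $\{-n,-n+2,\dots,n\}$, so that $J_n+J_{n'}=J_{n+n'}$. Let $\dist$ denote the usual distance on $\Z/2k$. Given $y=(p,\omega,z)$ with $p\ge0$, write
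$$\omega^-=\omega\cap(-\infty,0),\qquad\omega^0=\omega\cap(0,p),\qquad\omega^+=\omega\cap(p,\infty).$$
Let $[-L^-,p+L^+]$ be the smallest interval with integer endpoints containing $0$, $p$ and $\omega$. Put $u=z-|\omega^0|$.

\begin{lemma}\label{length}
With this notation,
$$|y|=p+2L^-+2L^++\tfrac12\dist\big(u,J_{|\omega^-|+|\omega^+|}\big).$$
\end{lemma}

\begin{proof}
Walk from $0$ to $-L^-$, then to $p+L^+$, then back to $p$. Each lamp of $\omega^0$ adds $1$ to the counter. Each lamp of $\omega^-\cup\omega^+$ can be switched on either of two crossings, and adds $1$ or $-1$ as we please. Counter moves correct the remaining error, which is even. This gives the upper bound.

For the lower bound, take any path from the base-point to $y$. It crosses each edge $i$ of the line at least as often as the walk above, say $2x_i$ times more often. Let $z_i\in\Z$ be the total contribution of these crossings to the counter. Then $z_i\equiv1_\omega(i)\pmod2$. Let $I_i$ be $\{1\}$ for $i\in\omega^0$, $\{-1,1\}$ for $i\in\omega^-\cup\omega^+$, and $\{0\}$ for $i\notin\omega$.

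If $x_i=0$, then $z_i\in I_i$. If $x_i\ge1$, the edge is crossed at most $1+x_i$ times in each direction, and at most $x_i$ times leftwards if it lies in $(0,p)$. So $z_i$ is within $1+x_i\le2x_i$ of $I_i$. If the path uses $c$ counter moves, summing over $i$ gives
$$\tfrac12\dist\big(u,J_{|\omega^-|+|\omega^+|}\big)\le c+\sum_ix_i.$$
The length of the path is $p+2L^-+2L^++2\sum_ix_i+c$, which proves the lemma.
\end{proof}

\subsection{The Patterson-Sullivan measure}
Call $\delta=(\omega^-,\omega^+-p,u)$ the {\bf decoration} of $y$. It consists of a finite set of negative edges, a finite set of positive edges, and an element $u\equiv|\omega^-|+|\omega^+|\pmod2$. By Lemma \ref{length}, $|y|=p+D(\delta)$, where $D$ depends only on $\delta$. There are at most $2^{L^\pm}$ choices of $\omega^\pm$ for given $L^\pm$. Hence
$$c_k:=\sum_\delta2^{-D(\delta)}\le\sum_{L^-,L^+\ge0}(L^-+L^++3)\,2^{-L^--L^+}<\infty.$$

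Each $\delta$ with $D(\delta)<n$ accounts for $2^{n-D(\delta)}$ points of $\Sigma_n$ with $p>0$, one for each choice of $\omega^0$. The points with $p=0$ correspond to the decorations with $D(\delta)=n$, of which there are $o(2^n)$. The points with $p<0$ are obtained by reflection in $0$. Therefore
\begin{equation}\label{eq-growthk}
|\Sigma_n|\sim2c_k2^n.
\end{equation}
Moreover, for a uniform point of $\Sigma_n$ with $p>0$, the law of the decoration tends to $c_k^{-1}2^{-D(\delta)}$. Given the decoration, the lamps in $(0,p)$ are independent fair bits.

Suppose that $y\to\infty$ with a fixed decoration, and that its lamp configuration converges pointwise to $\eta\subset\Z+\frac12$. Put $j=|\omega^+|$. For a vertex $x=(p,\omega,z)$ of $X_k$, let $\eta_x=\eta\triangle\omega$ and define
\begin{itemize}
\item $n(x)=|\eta_x\cap(-\infty,p)|$,
\item $L(x)$, the least integer $L\ge0$ with $\eta_x\subset(p-L,\infty)$,
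\item $U(x)=u-z+\sum_i\big(1_{\eta\cap(0,\infty)}(i)-1_{\eta_x\cap(p,\infty)}(i)\big)$.
\end{itemize}
The last sum is finite, and $U(x)\equiv n(x)+j\pmod2$. Move $x$ to the base-point by an element of $K$ and a translation, and apply Lemma \ref{length}. This shows that $\theta_y$ converges to the horofunction which, up to an additive constant, equals
\begin{equation}\label{eq-horo}
\theta_{\eta,u,j}(x)=-p+2L(x)+\tfrac12\dist\big(U(x),J_{n(x)+j}\big).
\end{equation}

So the uniform measures on spheres converge, and $X_k$ has a unique Patterson-Sullivan measure $\nu$. It equals $\frac12(\nu^++\nu^-)$, where $\nu^+$ is the law of $\theta_{\eta,u,j}$ and $\nu^-$ is its reflection in $0$. Every $j\ge0$ has positive probability. Given $j$, so does every finite set $\eta\cap(-\infty,0)$ together with every $u$ of the correct parity. The set $\eta\cap(0,\infty)$ consists of fair bits independent of these data.

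\subsection{The ergodic components}
Let $\theta$ be a horofunction. A {\bf descendant} of a vertex $x$ is the endpoint of a path from $x$ along which $\theta$ drops by $1$ at each step. Let $\tau(\theta)$ be the supremum of the cardinalities of sets of vertices no two of which have a common descendant. This is a Borel function, invariant under $\Aut(X_k)$.

\begin{lemma}\label{lanes}
We have $\tau(\theta_{\eta,u,j})=\min(j+1,k)$.
\end{lemma}

\begin{proof}
By \eqref{eq-horo}, $\theta_{\eta,u,j}(x)\ge-p$. Equality holds exactly when $L(x)=0$ and $U(x)\in J_j$. Call such vertices \emph{axial}. Varying $z$ shows that $U$ takes every value in $J_j$ on axial vertices.

A descending step from an axial vertex must increase $p$ and end at an axial vertex. There is exactly one such step: cross the edge $p+\frac12$, and switch its lamp if and only if it lies in $\eta_x$. This step does not change $U$. After enough such steps, $\omega=\eta\cap(-\infty,p)$, and then $z$ is determined by $p$ and $U$. So two axial vertices have a common descendant if and only if they have the same value of $U$.

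Every vertex $x$ has an axial descendant. First use counter moves to bring $U$ into $J_{n(x)+j}=J_{n(x)}+J_j$. Then walk $L(x)$ steps to the left and back, switching the lamps of $\eta_x\cap(-\infty,p)$. Choosing the crossing on which each lamp is switched, we can bring $U$ into $J_j$. The length of this path equals the total drop in \eqref{eq-horo}, so every step descends.

Hence $\tau=|J_j|=\min(j+1,k)$.
\end{proof}

\begin{prop}\label{components}
The action of $W_k$ on $(\partial X_k,\nu)$ has exactly $k$ ergodic components. They are the sets $\{\tau=l\}$, where $l$ runs over the integers with $1\le l\le k$.
\end{prop}

\begin{proof}
By Lemma \ref{lanes} these sets are invariant, have positive measure, and cover almost all of $\partial X_k$. It remains to prove that each is ergodic.

The element $(\omega',z')$ of $K$ sends $\theta_{\eta,u,j}$ to $\theta_{\eta\triangle\omega',u',j}$ for some $u'$. The element $(\emptyset,2)$ replaces $u$ by $u+2$. So for fixed $j$, membership in a $K$-invariant set depends neither on $u$ nor on any finite part of $\eta$. By Kolmogorov's zero-one law, $K$ is ergodic for the law of $\theta_{\eta,u,j}$ given $j$.

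For $j\ge k-1$ the last term of \eqref{eq-horo} vanishes, so the horofunction depends only on $\eta$. The laws for these values of $j$ are therefore equivalent. Thus $K$ is ergodic for the restriction of $\nu^+$ to each set $\{\tau=l\}$. By symmetry the same holds for $\nu^-$.

Finally, along descending rays $p\to+\infty$ for $\nu^+$, and $p\to-\infty$ for $\nu^-$. A reflection in $D_\infty$ preserves the class of $\nu$, so it exchanges the classes of $\nu^+$ and $\nu^-$. It also preserves $\tau$. So $W_k$ is ergodic on each set $\{\tau=l\}$.
\end{proof}

\section{A central extension of a lamplighter group}\label{sec:hall}
\subsection{The group and its growth}
We use a variant of P.~Hall's central extensions of wreath products \cite{hall}. Lamps now sit at the vertices of $\Z$ and take values in $\Ft$. Let $A$ be the $\Ft$-vector space with basis $c_2,c_4,c_6,\dots$, and put $c_r=0$ for odd $r$. For $0\neq v\in A$, let $\tp(v)$ be the largest $r$ such that $c_r$ occurs in $v$. Put $\tp(0)=0$.

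The pairs $(\omega,v)\in\big(\bigoplus_\Z\Ft\big)\times A$ form a group under
$$(\omega,v)(\omega',v')=\Big(\omega+\omega',\ v+v'+\sum_{i>i'}\omega_i\omega'_{i'}\,c_{i-i'}\Big).$$
The shift $\sigma$ of $\Z$ acts on this group, fixing $A$. Let $W_*$ be the semidirect product. It is solvable, $A$ is central in it, and $W_*/A=\Ft\wr\Z$. It is generated by $\sigma$ and $a=(\delta_0,0)$. Let $X_*$ be its Cayley graph with respect to $\{\sigma^{\pm1},a^{\pm1}\}$. We write $\bar g$ for the image of $g$ in $\Ft\wr\Z$, and $|\omega|$ for the size of the support of $\omega$.

A word describes a walk on $\Z$ starting at $0$, in which each letter $a^{\epsilon}$ adds $\epsilon$ to the lamp at the current site. Suppose it represents $(\omega,v)\sigma^p$. Then $v$ is the sum of $\epsilon\epsilon'c_{i-i'}$ over all {\bf inversions}, that is, pairs consisting of a letter $a^\epsilon$ at a site $i$ and a later letter $a^{\epsilon'}$ at a site $i'<i$. If the word has $l$ leftward steps and $N$ lamp letters, then
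\begin{equation}\label{eq-word}
\text{its length is } p+2l+N,\qquad N\ge|\omega|,\qquad\tp(v)\le l.
\end{equation}

\begin{lemma}\label{growthstar}
The balls of $X_*$ satisfy $|B_n|\asymp2^n$.
\end{lemma}

\begin{proof}
Call $\sigma$, $a\sigma$ and $a^{-1}\sigma$ \emph{blocks}. The number $u_m$ of products of blocks of total length $m$ satisfies $u_0=u_1=1$ and $u_m=u_{m-1}+2u_{m-2}$. So $u_m\asymp2^m$ and $u_m\le2^m$. These products represent distinct elements, which gives the lower bound.

For the upper bound it suffices to count elements with $p\ge0$, since $g\mapsto g^{-1}$ preserves length and changes the sign of $p$. Consider words of length at most $n$ with $l$ leftward steps. Such a walk stays in $[-i,p+l-i]$ for some $0\le i\le l$. Given $l$ and $i$, the pair $(p,\omega)$ is encoded by a product of $p+l+1$ blocks. By \eqref{eq-word} this product has length
$$p+l+1+|\omega|\le n-l+1.$$
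So there are at most $2^{n-l+2}$ such pairs. There are at most $3^{l/2}$ choices of $v$. The total is at most
$$2^{n+2}\sum_{l\ge0}(l+1)(\sqrt3/2)^l=O(2^n).\qedhere$$
\end{proof}

\subsection{Reading the far end}
For $p\geq 0$ and $\omega_0,\dots,\omega_p\in\{0,\pm1\}$, we call
\begin{equation}\label{eq-hook}
y=a^{\omega_0}\sigma\,a^{\omega_1}\sigma\cdots a^{\omega_p}\sigma\cdot a\sigma^{-1}
\end{equation}
a {\bf hook}. Its walk goes to $p+1$, lights the lamp there, and steps back. Thus $y=(\omega,0)\sigma^p$ with $\omega_{p+1}=1$. Any word with the same image in $\Ft\wr\Z$ has a leftward step from $p+1$ to $p$. So $|y|=|\bar y|=p+2+|\omega|$.

\begin{lemma}\label{query}
Let $y$ be a hook and let $r\ge2$ be even.
\begin{enumerate}
\item If $\tp(v)=r$, then $|yv|\ge|y|+2r-2$.
\item Equality holds for some $v$ with $\tp(v)=r$ if and only if $\omega_{p+1-r}\ne0$.
\end{enumerate}
\end{lemma}

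\begin{proof}
By \eqref{eq-word}, a word for $yv=(\omega,v)\sigma^p$ has $l\ge r$ and $N\ge|\omega|$. This proves (1).

Suppose that equality holds. Then a geodesic word has $l=r$ and $N=|\omega|$, so its lamp letters occur only at sites in the support of $\omega$. It contains an inversion from some site $i$ to $i-r$. The $r$ edges between these sites account for all of its leftward steps. One leftward step goes from $p+1$ to $p$, so $i\ge p+1$. Since $\omega_i\ne0$, we get $i=p+1$. Hence $\omega_{p+1-r}\ne0$.

Conversely, suppose that $\omega_{p+1-r}\ne0$. Skip that lamp on the way out. After lighting the lamp at $p+1$, go back $r$ steps, set the skipped lamp, and walk to $p$. This word has length $|y|+2r-2$. Its central coordinate $v$ has $\tp(v)=r$.
\end{proof}

For even $r\ge2$ and any $\theta$ in the closure of $\{\theta_x\}$, define
$$\kappa_r(\theta)=\begin{cases}1&\text{if }\theta(v)\le2r-2\text{ for some }v\in A\text{ with }\tp(v)=r,\\0&\text{otherwise.}\end{cases}$$
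Only finitely many $v$ are involved, so $\kappa_r$ is continuous. Put $\kappa=(\kappa_2,\kappa_4,\dots)$. Since $A$ is central, $\theta_y(v)=|yv^{-1}|-|y|$. So for a hook $y$, Lemma \ref{query} says that
\begin{equation}\label{eq-bit}
\kappa_r(\theta_y)=1\quad\Longleftrightarrow\quad\omega_{p+1-r}\ne0.
\end{equation}
Let $\Lambda\subset\partial X_*$ be the compact set of limits of $\theta_{y_n}$, where the $y_n$ are hooks tending to infinity. By Lemma \ref{query}(1),
\begin{equation}\label{eq-strict}
\theta(v)\ge2\qquad\text{for all }\theta\in\Lambda\text{ and }0\ne v\in A.
\end{equation}

\begin{lemma}\label{invariance}
If $\theta,\theta'\in\Lambda$ lie in the same $W_*$-orbit, then $\kappa(\theta)=\kappa(\theta')$.
\end{lemma}

\begin{proof}
Let $\theta=\lim\theta_{y_n}$ for hooks $y_n$, and let $\theta'=x^{-1}\theta$. Then
\begin{equation}\label{eq-shifted}
\theta'(v)=\lim_n\big(|x^{-1}y_nv^{-1}|-|x^{-1}y_n|\big)\qquad(v\in A).
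\end{equation}
Choose $P>0$ larger than the position of $x$ and than every site in the support of its lamps. Write $y_n=wy_n'$, where $w$ is the product of the first $P$ blocks in \eqref{eq-hook} and $y'_n$ is again a hook. After passing to a subsequence, $w$ does not depend on $n$.

In $\Ft\wr\Z$, an element with position $p\ge0$ and lamps $\omega$ has length $p+|\omega|+2L^-+2L^+$, where $[-L^-,p+L^+]$ is the convex hull of $0$, $p$ and the support of $\omega$ (see \cite{ct}). The element $x^{-1}w$ has positive position, and all its lit lamps are strictly to the left of that position. The hook $y_n'$ has no lit lamp to the left of $0$. It follows that
$$|\overline{x^{-1}y_n}|=|\overline{x^{-1}w}|+|y_n'|.$$

Lifting a geodesic word for $\overline{x^{-1}w}$ gives $v_0\in A$ with $|x^{-1}wv_0|=|\overline{x^{-1}w}|$. Then
$$|x^{-1}y_nv_0|\le|x^{-1}wv_0|+|y_n'|=|\overline{x^{-1}y_n}|\le|x^{-1}y_n|.$$
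By \eqref{eq-shifted}, $\theta'(v_0^{-1})\le0$. So $v_0=0$ by \eqref{eq-strict}. The last display now gives $|x^{-1}y_n|=|x^{-1}w|+|y_n'|$. By the triangle inequality,
\begin{equation}\label{eq-compare}
|x^{-1}y_nv^{-1}|-|x^{-1}y_n|\le|y_n'v^{-1}|-|y_n'|=\theta_{y_n'}(v)\qquad(v\in A).
\end{equation}

Suppose that $\kappa_r(\theta)=1$. For large $n$ the hooks $y_n$ and $y_n'$ have the same last $r+1$ lamps. So $\kappa_r(\theta_{y_n'})=1$ by \eqref{eq-bit}. Along a subsequence this is witnessed by a single $v$. Then \eqref{eq-shifted} and \eqref{eq-compare} give $\kappa_r(\theta')=1$. Exchanging the roles of $\theta$ and $\theta'$ completes the proof.
\end{proof}

By Lemma \ref{invariance}, $\kappa|_\Lambda$ extends to a $W_*$-invariant Borel map $\hat\kappa$ on the $\sigma$-compact set $W_*\Lambda$. We give $\hat\kappa$ an extra value $*$ on the rest of $\partial X_*$.

\begin{prop}\label{continuum}
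For every Patterson-Sullivan measure $\nu$ of $X_*$, the law of $\hat\kappa$ under $\nu$ dominates a positive multiple of the law of an infinite sequence of independent fair bits.
\end{prop}

\begin{proof}
For fixed $p$, the hooks \eqref{eq-hook} have total weight
$$\sum2^{-|y|}=2^{-p-3}\big(1+\tfrac12+\tfrac12\big)^{p+1}=\tfrac14.$$
Under the normalized weights the $\omega_i$, $0\le i\le p$, are independent, and each is non-zero with probability $\frac12$.

For $R\ge12$, hooks with $p\le R/3$ have length at most $2p+4\le R$. Let $\nu_R'$ be the probability measure giving each of them mass proportional to $2^{-|y|}$. By \eqref{eq-nuR} there is $c>0$, independent of $R$, with $\nu_R\ge c\,\nu_R'$. Passing to a subsequence, $\nu\ge c\,\nu'$ for a weak limit $\nu'$ of the $\nu_R'$.

The $\nu'_R$-mass of any bounded range of $p$ tends to $0$, so $\nu'$ is supported on $\Lambda$. By \eqref{eq-bit} and the continuity of the $\kappa_r$, these functions are independent fair bits under $\nu'$.
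\end{proof}

\section{The number of types}\label{sec:main}
\begin{theorem}\label{main}
The following Cayley graphs admit IPVTs, with the stated numbers of types.
\begin{enumerate}
\item Let $1\le k\le\infty$. Every IPVT of the Cayley graph $X_k\,\square\,T$ of $W_k\times F$ has exactly $k$ types of cells. Almost surely there are infinitely many cells of each type. The type of a cell $C$ is $\tau(\Theta(C))$, and it is invariant under every automorphism of the graph.
\item Every IPVT of the Cayley graph $X_*\,\square\,T$ of $W_*\times F$ has a continuum of types. More precisely, $\hat\kappa(\Theta(C))$ is a $W_*\times F$-invariant function of the cell $C$, and almost surely there are infinitely many cells whose value is shared by no other cell.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq-growthk} and Lemma \ref{growthstar}, the graphs $X_k$ and $X_*$ satisfy Setup \ref{setup}. So Proposition \ref{limit} and Theorem \ref{transfer} apply.

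\medskip\noindent{\bf Item 1:} Theorem \ref{transfer} and Proposition \ref{components} show that the types are exactly the $k$ properties $\{\tau(\Theta(C))=l\}$, and that each occurs infinitely often.

The function $\tau\circ\Theta$ is invariant under $\Aut(X_k)\times\Aut(T)$. We claim that this is the full automorphism group. A connected locally finite graph is a Cartesian product of finitely many prime graphs in a unique way, and its automorphisms permute the prime factors \cite{hik}. The tree $T$ is prime. It is not a factor of $X_k$, since a graph with a factor $T$ is non-amenable whereas $W_k$ is solvable. This proves the claim.

\medskip\noindent{\bf Item 2:} By Proposition \ref{continuum}, the law of $\hat\kappa$ has a non-zero continuous part. Let $B$ be the invariant set on which $\hat\kappa$ avoids the atoms of its law. Then $\nu(B)>0$, and $B$ contains no atom of the invariant $\sigma$-algebra, since $\hat\kappa$ would be constant on it. By Theorem \ref{transfer}, $\mathfrak P$ is not purely atomic.

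There are infinitely many nuclei in $B\times\HH$. By the Mecke formula, almost surely none of them shares its value of $\hat\kappa$ with another nucleus. Proposition \ref{recover} transfers this statement to the cells.
\end{proof}

\medskip
\noindent{\bf Concluding Remarks:}

\smallskip
\noindent(1) The alternatives in Definition \ref{def-types} are exhaustive. So Theorem \ref{main} realizes every possible answer to the question of how many types there are.

\smallskip
\noindent(2) The tree factor supplies the mixing used in Section \ref{sec:mix}, and it makes our groups non-amenable. We have not determined the types of cells for $W_k$ and $W_*$ themselves. Nor have we treated the Baumslag-Solitar groups, which are suggested as candidates in \cite{dk}.

\smallskip
\noindent(3) In Item 2 of Theorem \ref{main} we prove invariance only under the group, and only part of $\mathfrak P$ is shown to be non-atomic. We do not know a Cayley graph on which, almost surely, every two cells of an IPVT can be distinguished.

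\end{document}
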